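\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\real}{\mathbb{R}}
\newcommand{\Prob}{\mathrm{pr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pbin}{\mathrm{pbin}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\YB}{\mathrm{YB}}
\newcommand{\nc}{\mathrm{nc}}

\begin{document}

\title{Short proofs for honest calibration bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dimitriadis, D\"umbgen, Henzi, Puke and Ziegel built a confidence band for an isotonic calibration curve out of Clopper--Pearson bounds. They proved that it is valid in finite samples, that it lies inside the band of Yang and Barber, and that its width adapts to local smoothness and local variance. We prove these three theorems from first principles. The second and third, whose original proofs are the long ones, both follow from a one-line Chernoff bound in which the free parameter is left unoptimized. Its logarithm is linear in the observations and passes to the isotonic estimator, which gives the comparison. Its expectation gives a Gaussian tail bound for the square root of a Clopper--Pearson bound, which gives all four parts of the adaptivity theorem, in finite samples and with an explicit constant.
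\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $x_1 \le \cdots \le x_n$ be given real numbers, and let $Y_1,\dots,Y_n$ be independent Bernoulli variables with means $p_i = p(x_i)$. The function $p\colon \real \to [0,1]$ is unknown. Unless stated otherwise, we take it to be isotonic,
\begin{equation}
	\label{eq:iso}
	p(x) \le p(y), \quad x \le y .
\end{equation}

When $x_i$ is a forecast probability for $\{Y_i = 1\}$, the function $p$ is the calibration curve, and the forecasts are calibrated if $p$ is the identity. \citet{DDHPZ}, cited below as DDHPZ, proposed to judge calibration by means of data-dependent functions $L$ and $U$ with
\begin{equation}
	\label{eq:coverage}
	\Prob\{L \le p \le U \ \text{on} \ \real\} \ge 1 - \alpha
\end{equation}
for a given $\alpha \in (0,1)$. Their main result consists of three theorems, on coverage, on the comparison with the band of \citet{YB}, and on adaptivity. We prove all three and keep their numbering. No result from the literature is needed in the proofs.

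The coverage proof of DDHPZ is already short. Ours is the same Bonferroni argument with an intermediate lemma removed, and we claim no new idea there. The real savings are in the other two theorems.

For the comparison, DDHPZ first locate the block of observations at which the Yang--Barber bound is attained, by a concavity argument (their Proposition~B1). They then combine a characterization of isotonic regression on its level sets with an inverted Hoeffding inequality. We do not locate that block and need no such characterization. One perturbation of the least squares fit suffices.

For adaptivity, DDHPZ bound each Clopper--Pearson limit through the Kullback--Leibler divergence and make this bound explicit with an inequality of \citet{Duembgen1998}. They then apply a second concentration inequality for parts (i--iii) and Jensen's inequality for part (iv), and each part has its own block and its own boundary case. We replace all this by taking one expectation. The outcome is a single inequality on the square root scale, from which each part is obtained by substitution.

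The tools are classical. The exponential bound is due to \citet{Chernoff1952}, and the quadratic bound for its exponent to \citet{Hoeffding1963}. Gaussian tail bounds for the square root of a binomial proportion go back to \citet{Okamoto1959}. Our Lemma~\ref{lem:tail} is an analogue for confidence limits, with the parameter chosen as in the Hellinger affinity bound for testing errors \citep[see][]{LeCam1973}. The perturbation is the usual optimality condition for isotonic regression \citep{RWD1988}. The way we use it is a one-sided relative of the sliding window contraction of \citet{YB}, who also deduce their rates from one finite sample inequality, though not a variance-adaptive one.

We know of no earlier simplification of these proofs, and the closest later papers stay near the original arguments. \citet{DL2022} treat quantile curves. They obtain coverage from a coupling with uniform variables, as we do, and derive their rates case by case. \citet{DGW2025} extend the band to exponential dispersion families, and their comparison with the Yang--Barber band in the normal case relies on Proposition~B1 of DDHPZ.

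\section{The confidence band and its coverage}
\label{sec:band}

A \emph{block} is a nonempty set of the form $B = \{i\colon x_i \in I\}$ with an interval $I \subset \real$. If the covariates take $N$ distinct values, there are $(N^2+N)/2$ blocks; they correspond to the index pairs in the set $\mathcal{J}$ of DDHPZ. We write $B \ge x$ if $x_i \ge x$ for all $i \in B$, and define $B \le x$ likewise. Put
\[
Z_B = \sum_{i \in B} Y_i, \qquad p_B = \frac{1}{|B|}\sum_{i \in B} p_i, \qquad \delta = \frac{\alpha}{N^2+N} .
\]
With $\pbin(\cdot,m,\xi)$ the binomial distribution function, the bounds of \citet{CP1934} for the block $B$ are
\begin{align*}
	u_B &= \max\{\xi \in [0,1]\colon \pbin(Z_B,|B|,\xi) \ge \delta\}, \\
	\ell_B &= \min\{\xi \in [0,1]\colon \pbin(Z_B-1,|B|,\xi) \le 1-\delta\} .
\end{align*}
The band, denoted $(L^{\alpha,\mathrm{raw}},U^{\alpha,\mathrm{raw}})$ by DDHPZ, is
\[
U(x) = \inf_{B \ge x} u_B, \qquad L(x) = \sup_{B \le x} \ell_B .
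\]
Throughout, $\inf \emptyset = 1$ and $\sup \emptyset = 0$.

By \emph{reflection} we mean replacing each $(x_i,Y_i)$ with $(-x_i,1-Y_i)$ and $p(x)$ with $1-p(-x)$. This preserves \eqref{eq:iso}. Since $\pbin(m-z,m,1-\xi) = 1-\pbin(z-1,m,\xi)$, it turns $u_B$ into $1-\ell_B$ and $U(x)$ into $1-L(-x)$. Hence only upper bounds need to be treated.

Let $F_B$ be the true distribution function of $Z_B$. The event $\{F_B(Z_B) < \delta\}$ is empty or has the form $\{Z_B \le z\}$ with $F_B(z) < \delta$, so its probability is at most $\delta$. Thus, with probability at least $1-\alpha/2$, all blocks satisfy $F_B(Z_B) \ge \delta$. Let $\xi = \min_{i \in B} p_i$. Writing $Y_i = 1\{V_i \le p_i\} \ge 1\{V_i \le \xi\}$ for $i \in B$, with independent uniform variables $V_i$, shows that $F_B \le \pbin(\cdot,|B|,\xi)$. So on the event above, the definition of $u_B$ gives
\begin{equation}
	\label{eq:min}
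	\min_{i \in B} p_i \le u_B \quad \text{for all blocks } B .
\end{equation}
By \eqref{eq:iso}, the left side is at least $p(x)$ whenever $B \ge x$. Therefore $p \le U$ on $\real$ with probability at least $1-\alpha/2$, and reflection completes the proof of the first theorem.

\begin{theorem}
	\label{thm:coverage}
	For every isotonic $p$, the band $(L,U)$ has the coverage property \eqref{eq:coverage}.
\end{theorem}

Isotonicity was not used for \eqref{eq:min}. For arbitrary $p$, the left side of \eqref{eq:min} is at least $p(x) - \gamma$ when $B \ge x$, where $\gamma = \sup_{x \le y}\{p(x)-p(y)\}$. Hence $(L-\gamma,U+\gamma)$ covers $p$ with probability at least $1-\alpha$, which is Theorem~A1 of DDHPZ.

\section{Comparison with \citet{YB}}
\label{sec:YB}

Let $\hat p$ minimize $\sum_{i=1}^n \{h(x_i)-Y_i\}^2$ among the isotonic functions $h\colon \real \to [0,1]$. Write $\hat p_i = \hat p(x_i)$, $Z_B^{\iso} = \sum_{i \in B} \hat p_i$ and $\Lambda = \log(1/\delta)$. For binary observations, the Yang--Barber band is
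\[
U^{\YB}(x) = \inf_{B \ge x} \biggl( \frac{Z_B^{\iso}}{|B|} + \sqrt{\frac{\Lambda}{2|B|}} \biggr), \qquad
L^{\YB}(x) = \sup_{B \le x} \biggl( \frac{Z_B^{\iso}}{|B|} - \sqrt{\frac{\Lambda}{2|B|}} \biggr) .
\]
The non-crossing band of DDHPZ is given by $L^{\nc} = \min(L,\hat p)$ and $U^{\nc} = \max(U,\hat p)$.\footnote{Their display defining $U^{\nc}$ has the lower bound inside the maximum, which is a misprint.}

\begin{theorem}
	\label{thm:YB}
	Whatever the level $\alpha \in (0,1)$ and the observations $Y_1,\dots,Y_n \in \{0,1\}$,
	\[
	L^{\YB} \le L^{\nc} \le L, \qquad U \le U^{\nc} \le U^{\YB} \quad \text{on} \ \real .
	\]
\end{theorem}

The obstacle is that $U$ is built from $Z_B$ and $U^{\YB}$ from $Z_B^{\iso}$, and neither sum dominates the other. The proof in the Appendix avoids comparing them on the same block. It bounds $\sum_{i \in A}(c-Y_i)$, for a suitable constant $c$, by a number that does not depend on the block $A \ge x$. A bound of this form survives the replacement of $Y_i$ by $\hat p_i$.

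\section{Adaptivity of the confidence band}
\label{sec:adapt}

The covariates may now depend on $n$, although the notation does not show this. The design condition is that of DDHPZ.

\begin{assumption}
	\label{ass:design}
	Let $\rho_n = \log(n)/n$. There are numbers $a_o < b_o$, $C_1, C_2 > 0$ and $n_o$ such that for $n \ge n_o$, every interval $I \subset [a_o,b_o]$ of length $|I| \ge C_2\rho_n$ satisfies $\#\{i\colon x_i \in I\} \ge C_1 n |I|$.
\end{assumption}

\begin{theorem}
	\label{thm:adapt}
	Under Assumption~\ref{ass:design}, let $C = 3\max(1,C_2,6/C_1)$ and $n \ge \max(n_o,4/\alpha)$. Then (i--iii) hold on a common event of probability at least $1-1/n$, and the expectations obey (iv).

	\noindent
	(i) If $p$ is constant on $[a_o,b_o]$, then
	\begin{align*}
		U(x) &\le p(x) + C\sqrt{\rho_n/(b_o-x)}, \quad x \in [a_o,b_o), \\
		L(x) &\ge p(x) - C\sqrt{\rho_n/(x-a_o)}, \quad x \in (a_o,b_o] .
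	\end{align*}

	\noindent
	(ii) If $p$ has Lipschitz constant $M > 0$ on $[a_o,b_o]$, then with $h_n = \rho_n^{1/3}M^{-2/3}$,
	\begin{align*}
		U(x) &\le p(x) + C(M\rho_n)^{1/3}, \quad x \in [a_o,b_o-h_n], \\
		L(x) &\ge p(x) - C(M\rho_n)^{1/3}, \quad x \in [a_o+h_n,b_o] .
	\end{align*}

	\noindent
	(iii) For every $x_o \in (a_o,b_o)$,
	\begin{align*}
		U(x) &\le p(x_o-) + C\sqrt{\rho_n/(x_o-x)}, \quad x \in [a_o,x_o), \\
		L(x) &\ge p(x_o+) - C\sqrt{\rho_n/(x-x_o)}, \quad x \in (x_o,b_o] .
	\end{align*}

	\noindent
	(iv) The expected bounds satisfy
	\begin{align*}
		\Ex\{U(x)\} &\le C \inf_{y \in (x,b_o]} \{p(y) + \rho_n/(y-x)\}, \quad x \in [a_o,b_o), \\
		\Ex\{1-L(x)\} &\le C \inf_{y \in [a_o,x)} \{1-p(y) + \rho_n/(x-y)\}, \quad x \in (a_o,b_o] .
	\end{align*}
\end{theorem}

This contains Theorem~3 of DDHPZ, where the constant is unspecified and (i--iii) hold with probability tending to one. Their hypotheses that $p$ jumps at $x_o$ in (iii), and that $p$ tends to $0$ or $1$ at an endpoint in (iv), are not needed. All four parts come from the next inequality, which requires neither \eqref{eq:iso} nor Assumption~\ref{ass:design}.

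\begin{proposition}
	\label{prop:root}
	Let $\epsilon \in (0,1)$ and $\kappa = \log\{(N^2+N)^2/(\alpha\epsilon)\}$. With probability at least $1-\epsilon$,
	\[
	\sqrt{U(x)} \le \sqrt{p_B} + \sqrt{\kappa/|B|}, \qquad
	\sqrt{1-L(y)} \le \sqrt{1-p_B} + \sqrt{\kappa/|B|}
	\]
	for all $x \le y$ such that $B = \{i\colon x \le x_i \le y\}$ is nonempty.
\end{proposition}

Squaring the first bound gives $U(x) \le p_B + 2(\kappa p_B/|B|)^{1/2} + \kappa/|B|$. So adaptation to small variance holds uniformly in $x$ with high probability, and not only in expectation.

\appendix

\section{Proofs and technical lemmas}

\renewcommand{\thelemma}{A\arabic{lemma}}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

The only property of $u_B$ used from here on is the following Chernoff bound.

\begin{lemma}
	\label{lem:chernoff}
	If $B$ is a block, $0 \le t \le u_B$ and $s \ge 1$, then $\delta \le s^{Z_B}(1-t+t/s)^{|B|}$.
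\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:chernoff}]
	If $T$ is binomial with parameters $m$ and $u$, then
	\[
	\pbin(z,m,u) \le \Ex(s^{z-T}) = s^z(1-u+u/s)^m .
	\]
	For $(z,m,u) = (Z_B,|B|,u_B)$ the left side is at least $\delta$. The right side does not decrease when $u$ is lowered to $t$.
\end{proof}

Taking logarithms in Lemma~\ref{lem:chernoff} leads to the comparison theorem.

\begin{proof}[Proof of Theorem~\ref{thm:YB}]
	Reflection turns $\hat p(x)$ into $1-\hat p(-x)$ and $U^{\YB}(x)$ into $1-L^{\YB}(-x)$, so it suffices to show that $\max(U,\hat p) \le U^{\YB}$. Since $\hat p$ is isotonic, $\hat p \le U^{\YB}$. It remains to bound $t = U(x)$ by the term of $U^{\YB}(x)$ that belongs to a given block $B \ge x$.

	Let $\lambda > 0$ and $c = t-\lambda/8$. The function $\lambda \mapsto \log(1-t+te^{-\lambda})$ has value $0$ and slope $-t$ at the origin, and its second derivative has the form $v(1-v) \le 1/4$. Hence it is at most $-\lambda t + \lambda^2/8 = -\lambda c$. For every block $A \ge x$ we have $t \le u_A$, so Lemma~\ref{lem:chernoff} with $s = e^\lambda$ gives $-\Lambda \le \lambda Z_A - \lambda c|A|$, that is,
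	\begin{equation}
		\label{eq:linear}
		\sum_{i \in A} (c-Y_i) \le \Lambda/\lambda .
	\end{equation}

	Now take $A = \{i \ge \min B\colon \hat p_i < c\}$. This set is empty or a block with $A \ge x$, so \eqref{eq:linear} holds for it. Adding a small $\eta > 0$ to the fitted values indexed by $A$ leaves them below $c < 1$, and thus yields another isotonic fit. The sum of squares cannot decrease, so its derivative $2\sum_{i \in A}(\hat p_i - Y_i)$ at $\eta = 0$ is nonnegative. Consequently,
	\[
	\sum_{i \in B} (c-\hat p_i) \le \sum_{i \in A} (c-\hat p_i) \le \sum_{i \in A} (c-Y_i) \le \Lambda/\lambda ,
	\]
	where the first step holds because $A$ consists of exactly those $i \ge \min B$ whose term is positive. Dividing by $|B|$ gives
	\[
	t \le \frac{Z_B^{\iso}}{|B|} + \frac{\lambda}{8} + \frac{\Lambda}{\lambda|B|} .
	\]
	For $\lambda = (8\Lambda/|B|)^{1/2}$, the last two terms add up to $\{\Lambda/(2|B|)\}^{1/2}$.
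\end{proof}

Taking expectations in Lemma~\ref{lem:chernoff} leads to the adaptivity theorem.

\begin{lemma}
	\label{lem:tail}
	For every block $B$ and $r > 0$,
	\[
	\Prob(\sqrt{u_B} \ge \sqrt{p_B} + r) \le \delta^{-1}\exp(-|B|r^2) .
	\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
	Let $t = (\sqrt{p_B}+r)^2$ and $s \ge 1$. By Lemma~\ref{lem:chernoff} and $1+y \le e^y$,
	\[
	\delta \, 1\{u_B \ge t\} \le s^{Z_B}\exp\{|B|\,t(1/s-1)\} .
	\]
	Since $\Ex(s^{Z_B}) = \prod_{i \in B}\{1+p_i(s-1)\} \le \exp\{|B|\,p_B(s-1)\}$, we obtain
	\[
	\delta \, \Prob(u_B \ge t) \le \exp\bigl[\,|B|\{p_B(s-1) + t(1/s-1)\}\bigr] .
	\]
	For $s = (t/p_B)^{1/2}$, the term in braces equals $-(\sqrt{t}-\sqrt{p_B})^2 = -r^2$. If $p_B = 0$, let $s \to \infty$ instead.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:root}]
	With $r = (\kappa/|B|)^{1/2}$, the bound in Lemma~\ref{lem:tail} is $\epsilon/(N^2+N)$. Summing over the blocks shows that, with probability at least $1-\epsilon/2$, all of them satisfy $\sqrt{u_B} \le \sqrt{p_B} + (\kappa/|B|)^{1/2}$. Since $U(x) \le u_B$ for $B \ge x$, this is the first inequality. The second follows by reflection.
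\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
	Let $E$ be the event of Proposition~\ref{prop:root} with $\epsilon = 1/n$. As $n \ge 4/\alpha$, we have $1 \le \kappa \le \log(4n^5/\alpha) \le 6\log n$. Reflection preserves $E$, and it preserves Assumption~\ref{ass:design} with the interval $[-b_o,-a_o]$, so we only consider $U$.

	Let $c = C/3 \ge 1$. For $a_o \le x < y \le b_o$, put $d = c\rho_n/(y-x)$ and $q = \sup_{[x,y]} p$. We claim that $d \ge 1/n$ and that, on $E$,
	\begin{equation}
		\label{eq:master}
		\sqrt{U(x)} \le \sqrt{q} + \sqrt{d} .
	\end{equation}
	If $y-x < C_2\rho_n$, both claims are trivial because $d > 1$. Otherwise $B = \{i\colon x \le x_i \le y\}$ has at least $C_1n(y-x)$ elements, so that $1/n \le \kappa/|B| \le d$ and $p_B \le q$, and Proposition~\ref{prop:root} applies.

	Since $\sqrt{U(x)} + \sqrt{q} \le 2$, inequality \eqref{eq:master} implies that, on $E$,
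	\[
	U(x) \le q + 2\sqrt{c}\,\sqrt{\rho_n/(y-x)} .
	\]
	For (i), take $y = b_o$, so that $q = p(x)$. For (ii), take $y = x+h_n$, so that $q \le p(x) + (M\rho_n)^{1/3}$ and $(\rho_n/h_n)^{1/2} = (M\rho_n)^{1/3}$. For (iii), let $y \uparrow x_o$ and use $q \le p(x_o-)$. In each case the resulting constant is at most $1+2\sqrt{c} \le C$.

	For (iv), note that $q = p(y)$ by \eqref{eq:iso}. Inequality \eqref{eq:master} gives $U(x) \le 2p(y)+2d$ on $E$, while $U(x) \le 1$ on the complement, whose probability is at most $1/n \le d$. Hence
	\[
	\Ex\{U(x)\} \le 2p(y) + 3d \le C\{p(y) + \rho_n/(y-x)\}
	\]
	for every $y \in (x,b_o]$.
\end{proof}

\end{document}
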